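# A finite basis and a linear-time algorithm for bisimilarity in an equational graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisimilarity in an equational graph of finite out-degree is shown to be generated by finitely many conditional equations, computable from the graph. From this basis we derive an on-line algorithm which gives two vertices the same name exactly when they are bisimilar. For each fixed graph it runs in expected linear time, where earlier results gave polynomial space. We also show that non-bisimilar vertices are separated within a linear number of steps.

## 1 Introduction

### 1.1 Motivations

**Processes.** Sénizergues [Sén00] proved that bisimilarity is decidable for pushdown processes whose ε-moves are deterministic and popping. When the automaton is part of the input, this problem is Ackermann-complete [Jan14a, JS19]. That result does not say how complicated bisimilarity is on the configurations of *one given* automaton.

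Normed context-free processes are well understood in this respect [Cau90, HJM96]. With several control states, the strongest general statement we know is Jančar's [Jan21]: for a fixed automaton, non-bisimilar configurations of size $n$ are separated within $O(n^2)$ steps. Playing the bisimulation game to that depth takes polynomial space.

**Infinite graphs.** The graphs of these processes are the rooted equational graphs of finite out-degree. The canonical representative of such a graph is its quotient by bisimilarity. The quotient of a pushdown graph need not be a pushdown graph [BCS96], so one may ask whether it can still be explored efficiently.

**Formal languages.** For a deterministic context-free language, the quotient is the minimal automaton of the language. Its states can be compared effectively by [Sén01]. We show that this automaton can be run with a constant number of dictionary operations per letter.

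**Logics.** In the complete systems of [Sén00], a proof is a finite set of equations which justify one another, in general circularly. For context-free processes more is known: one finite set of equations generates all the true ones [Cau90, CHS95]. We prove an analogue for all equational graphs of finite out-degree, with conditional equations. The finite bases of [Jan12, Jan14b] play a different role, since they close branches of a game whose moves refer to earlier positions.

### 1.2 Results

We work with first-order grammars, whose terms represent the vertices of equational graphs (§2.3). The main results are the following.

**Theorem 10.1.** *From a reduced first-order grammar one can compute finitely many conditional equations which generate bisimilarity of finite ground terms, by well-founded proofs.*

**Theorem 10.2.** *For a fixed grammar, the nodes of an acyclic term graph can be named on-line, with $O(1)$ dictionary operations per node, so that two nodes have the same name iff they are bisimilar.*

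**Corollary 10.3.** *In every rooted equational graph of finite out-degree, bisimilarity of vertices is decidable in expected time $O(n)$ and in deterministic time $O(n\log n)$.*

**Theorem 10.5.** *For a fixed grammar, non-bisimilar regular ground terms of size $n$ are separated within $O(n)$ steps.*

The constants are computable from the grammar. Thus the Ackermannian cost of the bisimulation problem can be confined to a factor that depends on the graph alone.

These results do not improve the complexity of the uniform problem. In particular, they do not settle the complexity of the equivalence problem for deterministic pushdown automata.

### 1.3 Main tools

Items 1–3 are taken from earlier work, and items 4–6 are introduced here.

1. *First-order grammars* and *equivalence levels*, as used in [Jan12, Jan21].
2. *Balancing*, which is the strategy $T_B$ of [Sén00] (see also [Sti01]), together with Jančar's observation that the pivots can be kept on a single derivation.
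3. *Triangulation* of equations with a common tail [Sén00], in the form given in [Jan21].
4. *Admissible relations*, which are congruences on a finite set of terms that behave there as bisimulations. Each one gives a conditional equation.
5. A *descent theorem* (Theorem 9.1): if an admissible relation relates two non-bisimilar terms, then it does so again strictly deeper in these terms. The deeper pair has a description of the same bounded size, which removes the circularity from proofs.
6. A *naming procedure*, which adapts the signature tables for common subexpressions [DST80] to these equations.

## 2 Preliminaries

### 2.1 Graphs

Graphs have edges $s\xrightarrow{a}t$ labelled by letters, and finite out-degree. The relation $\sim_0$ contains all pairs of vertices. We put $s\sim_{k+1}t$ iff every edge leaving one of $s,t$ is answered by an edge with the same letter leaving the other, with ends related by $\sim_k$. The *level* of a pair is
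$$\operatorname{lev}(s,t)=\sup\{k\mid s\sim_k t\}\in\mathbb N\cup\{\infty\}.$$
The vertices $s,t$ are bisimilar, written $s\sim t$, iff their level is $\infty$.

**Fact 2.1.**
1. $\operatorname{lev}(s,u)\ge\min(\operatorname{lev}(s,t),\operatorname{lev}(t,u))$. Hence $\operatorname{lev}(s,s')>\operatorname{lev}(s,t)$ implies $\operatorname{lev}(s',t)=\operatorname{lev}(s,t)$.
2. If $\operatorname{lev}(s,t)$ is finite, then one of $s,t$ has an edge all of whose answers lead to pairs of smaller level.
3. On a set of $N\ge1$ vertices, $\operatorname{lev}$ takes fewer than $N$ finite values.

Points 1 and 2 follow from the definition. Point 3 is Moore's argument [Moo56]: if the value $k$ is taken, then $\sim_{k+1}$ has more classes than $\sim_k$ on the set.

### 2.2 First-order grammars

Fix a finite set of ranked *nonterminals*. A *term* is a finite or infinite tree over nonterminals and variables, with finitely many distinct subterms. The number of these subterms is its *size*. A term without variables is *ground*.

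The root has depth 0. A variable has height 0, a constant has height 1, and $A(U_1,\dots,U_m)$ has height one more than its highest argument. Substitutions are written on the right. We write $E[U]$ for the result of substituting $U_1,\dots,U_m$ for $x_1,\dots,x_m$ in $E$.

A *first-order grammar* $G$ is a finite set of productions
$$A(x_1,\dots,x_m)\xrightarrow{a}E,$$
where $E$ is a finite term over $x_1,\dots,x_m$. Such a production gives the *transitions* $A(U_1,\dots,U_m)\xrightarrow{a}E[U]$. Levels of terms are taken in the graph of these transitions, in which each variable is also given a loop with a private letter.

The grammar is *reduced* if $x_j$ can be reached from $A(x_1,\dots,x_m)$, for every $A$ and every $j\le m$. Erasing the unreachable arguments makes any grammar reduced and preserves levels (see the Annex). **From now on $G$ is a fixed reduced grammar.** We choose integers $r\ge2$ and $h,\rho,d\ge1$ such that:

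- all arities are at most $r$;
- all right-hand sides have height at most $h$ and size at most $\rho$;
- every $x_j$ is reached from $A(x_1,\dots,x_m)$ in fewer than $d$ steps.

A transition raises the height of a term by at most $h$. It lowers the least depth of a variable by at most 1.

We use the following theorem only to know that our constants are computable.

**Theorem 2.2** ([Sén00]; in this form [Jan21]). *Given a first-order grammar and two terms, it is decidable whether the terms are bisimilar.*

### 2.3 Graphs, pushdown automata and grammars

In a *normalized* pushdown automaton, each pair $qz$ of a state and a stack symbol either has no ε-move, or has exactly one move, which is an ε-move popping $z$. The vertices of its graph are the configurations with no ε-move. An edge consists of reading one letter and then performing all possible ε-moves.

Every rooted equational graph of finite out-degree is isomorphic to the accessible part of such a graph [Sén00, §2.3]. Vertices are always given to our algorithms as configurations.

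We recall the standard translation into a grammar [Jan12]. Let $q_1,\dots,q_m$ be the states. Put $\tau(q_i)=x_i$ for the empty stack, and
$$\tau(qz\omega)=\begin{cases}\tau(q'\omega)&\text{if $qz$ has an ε-move to $q'$,}\\ [qz]\bigl(\tau(q_1\omega),\dots,\tau(q_m\omega)\bigr)&\text{otherwise.}\end{cases}$$
Each move from $qz$ to $q'\omega'$ reading $a$ gives the production $[qz](x_1,\dots,x_m)\xrightarrow{a}\tau(q'\omega')$. In the image of a vertex, we replace all variables by a constant without productions.

The edges leaving a vertex are then mapped onto the edges leaving its image, so levels are preserved. The terms $\tau(q\omega)$, for all $q$, form an acyclic graph with at most $m|\omega|+1$ nodes. This graph is built in linear time.

## 3 Terms and derivations

### 3.1 Levels of terms

**Fact 3.1.**
1. $\operatorname{lev}(E\sigma,F\sigma)\ge\operatorname{lev}(E,F)$.
2. If $x\sigma\sim_k x\sigma'$ for all variables $x$, then $E\sigma\sim_kE\sigma'$. If moreover $E$ is not a variable, then $E\sigma\sim_{k+1}E\sigma'$.

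Both points follow by induction on $k$. Indeed, when $E$ is not a variable, the transitions of $E\sigma$ are the instances of those of $E$.

The next lemma is from [Jan21].

**Lemma 3.2.** *Let $k=\operatorname{lev}(E,F)<\ell=\operatorname{lev}(E\sigma,F\sigma)<\infty$, where $E,F$ have size at most $s$. There are a variable $x$ of $E$ or $F$, and a term $J$ over their other variables, such that $J$ has size at most $s+k\rho$ and $x\sigma\sim_{\ell-k}J\sigma$.*

*Proof.* We first find $x$ and a term $I\ne x$, reached from $E$ or $F$ in at most $k$ steps, with $x\sigma\sim_{\ell-k}I\sigma$. If one of $E,F$ is a variable, take this variable and the other term. Otherwise, take the transition given by Fact 2.1(2) for $(E,F)$. Since $\ell\ge1$, it has an answer for which the instances by $\sigma$ have level at least $\ell-1$. The new pair itself has level less than $k$, and induction applies.

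Let $J$ be the solution of $J=I[x\mapsto J]$. It is obtained by redirecting the occurrences of $x$ in $I$ to the root, so it is no larger than $I$. If $x$ does not occur in $I$, then $J=I$ and we are done. Otherwise $I$ is not a variable. By Fact 3.1(2), $x\sigma\sim_pJ\sigma$ then implies $I\sigma\sim_{p+1}J\sigma$. Induction on $p$ gives $x\sigma\sim_{\ell-k}J\sigma$. □

### 3.2 Derivations

A *derivation* is a sequence of transitions, given with the productions used. We only consider derivations none of whose terms is a variable.

Let $\pi$ start from $A(U_1,\dots,U_m)$, and apply its productions to $A(x_1,\dots,x_m)$. If no variable is reached, then $\pi$ is *stacking*. It ends in $E[U]$ for a non-variable term $E$, called its *top*. If $x_j$ is reached, the corresponding prefix of $\pi$ ends in $U_j$ and is called an *exit*.

Every derivation $\pi$ thus consists of some number of exits followed by a stacking derivation, possibly empty. We define:

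- its *depth* $\operatorname{dp}\pi$, the number of these exits;
- its *base*, the term reached after them, which occurs at depth $\operatorname{dp}\pi$ in the first term;
- its *height* $\operatorname{ht}\pi$, the height of the top of its stacking part.

Clearly $\operatorname{ht}\pi\le1+h|\pi|$.

**Lemma 3.3.** *For consecutive derivations $\pi,\pi'$,*
$$\operatorname{ht}(\pi\pi')\le\operatorname{ht}\pi+\operatorname{ht}\pi',\qquad \operatorname{dp}(\pi\pi')\ge\operatorname{dp}\pi+\max(0,\ \operatorname{dp}\pi'+1-\operatorname{ht}\pi).$$
*If $\operatorname{dp}\pi'\ge\operatorname{ht}\pi$, then $\operatorname{ht}(\pi\pi')=\operatorname{ht}\pi'$.*

*Proof.* Let $E$ be the top of $\pi$. The exits of $\pi'$ follow a branch which starts in $E$.

If they stop at a non-variable node of $E$, then $\operatorname{dp}\pi'<\operatorname{ht}\pi$ and $\operatorname{dp}(\pi\pi')=\operatorname{dp}\pi$. The new top is the top of $\pi'$ applied to subterms of $E$.

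Otherwise they pass through a variable of $E$, at some depth $\delta\le\operatorname{ht}\pi$. Then $\pi\pi'$ has depth $\operatorname{dp}\pi+1+\operatorname{dp}\pi'-\delta$, and it has the same top as $\pi'$. □

A derivation is *sinking* if it has no stacking factor of length $d$. Its exits then have length at most $d$, and its stacking part has length less than $d$. Therefore
$$\operatorname{ht}\pi\le1+hd,\qquad \operatorname{dp}\pi\ge\lfloor|\pi|/d\rfloor\qquad\text{for sinking }\pi.\tag{1}$$
Put
$$c=2+h(d+1),\qquad D=cd,\qquad g=c+2+3hD.$$
A *descent* is a sinking derivation followed by $q\ge0$ sinking derivations of length $D$. A *link* is a derivation $\alpha\beta\gamma$ in which $|\alpha|\le2D$, $\beta$ is a descent, and $|\gamma|\le D$. Suffixes of descents are descents, and suffixes of links are links.

**Lemma 3.4.** *A descent has height at most $c$ and depth at least $q$. A link has height at most $g$.*

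*Proof.* By (1), a sinking derivation of length $D$ has height at most $c$ and depth at least $c$. The first claim follows from Lemma 3.3 by induction on $q$. For a link, add the three heights. □

### 3.3 Neighbourhoods

For an integer $K$ and a term $Y$, let $\mathcal T_K(Y)$ be the set of terms $E[Y_1,\dots,Y_p]$ such that:

- $E$ is a term over $x_1,\dots,x_p$ of height at most $K$;
- each $Y_i$ occurs in $Y$ at depth at most $K$.

This set contains $Y$, and its cardinality is bounded in terms of $G$ and $K$.

**Fact 3.5.** *If $s\in\mathcal T_K(u)$, then every subterm at depth greater than $K$ in $s$ occurs at a positive depth in $u$.*

Indeed, such a subterm lies strictly below a variable of $E$.

## 4 Deduction systems

We define a system with three integer parameters $K,M,L$. Their values are chosen in §6.

A *pattern* is a term of height at most $L$ whose variables are pairwise distinct and all occur at depth $L$. Cutting a ground term $s$ at depth $L$ writes it as $S\theta$, where $S$ is a pattern. We call $S$ *the pattern of $s$*. Up to renaming, there are finitely many patterns. Put
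$$\operatorname{Low}(S)=\bigcup\{\mathcal T_K(Y)\mid Y\text{ occurs in $S$ at a depth in }[K+1,M]\}.$$

For patterns $S,T$ with disjoint variables, let $\mathcal U(S,T)$ be the finite set of terms of height at most $2L$ over their variables. We shall have $K\le L$, so this set contains $\operatorname{Low}(S)$ and $\operatorname{Low}(T)$.

**Definition 4.1.** An equivalence $\approx$ on $\mathcal U(S,T)$ is *admissible* if it satisfies two conditions.

- *Congruence.* If $P_j\approx Q_j$ for all $j$, then $A(P_1,\dots,P_m)\approx A(Q_1,\dots,Q_m)$, provided both terms are in $\mathcal U(S,T)$.
- *Transfer.* If $P\approx Q$ are non-variable terms of height at most $2L-h$, then every transition $P\xrightarrow{a}P'$ has an answer $Q\xrightarrow{a}Q'$ with $P'\approx Q'$.

**Definition 4.2.** The system $\mathcal D$ has one *rule* for each triple $(S,T,\approx)$, taken up to renaming, such that $\approx$ is admissible and $S\approx T$. This rule is the conditional equation
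$$\bigl\{\,P=Q\ \bigm|\ P,Q\in\operatorname{Low}(S)\cup\operatorname{Low}(T),\ P\approx Q\,\bigr\}\ \vdash\ S=T.$$

The system is finite and can be listed from $G,K,M,L$. A rule says that if $\approx$ is correct about the low terms, then it is correct about $S$ and $T$. Sections 5–9 prove that this holds for suitable parameters. The next two lemmas hold for any parameters.

**Lemma 4.3.** *Let $\theta$ be a ground substitution.*
1. *The relation $P\theta\sim Q\theta$ is admissible on $\mathcal U(S,T)$.*
2. *So is the relation $P\theta\sim_{k+1}Q\theta$, provided no two terms of $\mathcal U(S,T)\theta$ have level exactly $k$.*

*Proof.* Congruence is Fact 3.1(2). For transfer, the answer of $Q\theta$ to $P\theta\xrightarrow{a}P'\theta$ is the instance of a transition $Q\xrightarrow{a}Q'$, and $P',Q'\in\mathcal U(S,T)$. In case 2 the answer has level at least $k$, hence at least $k+1$. □

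**Lemma 4.4.** *If $S\theta\in\mathcal T_K(u)$, then every term of $\operatorname{Low}(S)\theta$ belongs to $\mathcal T_K(u')$ for some $u'$ occurring at a positive depth in $u$.*

*Proof.* We have $\mathcal T_K(Y)\theta\subseteq\mathcal T_K(Y\theta)$, and Fact 3.5 applies to $Y\theta$. □

## 5 Triangulations

Let $\mathcal E(s)$ be the largest finite level of two terms of size at most $s$, or 0 if there is none. There are finitely many such pairs up to renaming, so $\mathcal E$ is computable by Theorem 2.2.

For $f:\mathbb N\to\mathbb N$, put $e=\mathcal E(f(1))$ and $f'(i)=f(i+e+1)+f(1)+e\rho$. Define
$$\Lambda(0,f)=e+1,\qquad \Lambda(m,f)=e+1+\Lambda(m-1,f')\quad(m\ge1).$$
The following lemma is the bound on $(n,s,g)$-sequences of [Jan21], with an arbitrary growth function.

**Lemma 5.1.** *For $1\le i\le z$, let $E_i,F_i$ be terms of size at most $f(i)$ over a common set of $m$ variables. Suppose that for some $\sigma$ the levels $\operatorname{lev}(E_i\sigma,F_i\sigma)$ are finite and strictly decreasing. Then $z\le\Lambda(m,f)$.*

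*Proof.* We use induction on $m$. Let $k=\operatorname{lev}(E_1,F_1)$ and $\ell=\operatorname{lev}(E_1\sigma,F_1\sigma)$. Then $k\le\ell$, so $k\le e$. If $k=\ell$, which is forced when $m=0$, then $z\le e+1$.

Otherwise take $x$ and $J$ from Lemma 3.2. For $i\ge e+2$, the pair number $i$ has level less than $\ell-k$. By Facts 3.1(2) and 2.1(1), substituting $J$ for $x$ in $E_i,F_i$ does not change that level. These pairs now form a sequence over $m-1$ variables, with sizes bounded by $f'$. □

## 6 Constants

The integers $r,h,\rho,d$ were fixed in §2.2, and $c,D,g$ in §3.2. We now define, in this order,
$$\begin{aligned}
f_0(j)&=r^{\,jg+(h+1)D+c+1}, &\qquad \Lambda_0&=\Lambda(r^{D+1},f_0),\\
H&=(\Lambda_0+1)g, & K&=H+(h+1)D+c+1,\\
B&=\bigl((K+1)\Lambda_0+1\bigr)(K+H+1), & M&=BD,\\
L&=2hD(B+1)+K.
\end{aligned}$$
All these constants are computable from $G$. The number $\Lambda_0$ will bound the number of pivots of a given depth, $H$ the heights of the derivations that we follow, and $B$ the number of steps of the strategy. From now on $\mathcal D$ is the system with these parameters $K,M,L$.

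## 7 A strategy for $\mathcal D$

Throughout §§7–9 we fix a rule $(S,T,\approx)$ and a ground substitution $\theta$ such that $\operatorname{lev}(S\theta,T\theta)$ is finite. We write $\operatorname{lev}_\theta(P,Q)$ for $\operatorname{lev}(P\theta,Q\theta)$.

Starting from $(S,T)$, the strategy makes at most $B$ steps. Each step replaces the current pair by an $\approx$-related pair with smaller $\operatorname{lev}_\theta$.

A step uses derivations of length at most $D$, and may place a term of height at most $c$ above their ends. So it raises heights by at most $2hD$, and lowers the least depth of a variable by at most $D$. By the choice of $L$, all terms in these derivations are non-variables of height at most $2L-h$. Both conditions of Definition 4.1 are therefore always available.

### 7.1 Balancing

Let $(P,Q)$ be the current pair. A *joint derivation* of length $k$ is a pair of derivations
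$$P=P_0\to\dots\to P_k,\qquad Q=Q_0\to\dots\to Q_k$$
with $P_i\approx Q_i$ for all $i$. Let $\mu_k$ be the least value of $\operatorname{lev}_\theta(P_k,Q_k)$ over all joint derivations of length $k$.

A joint derivation attaining a finite $\mu_k$ can be extended by the transition of Fact 2.1(2) and an answer given by transfer. Hence
$$\operatorname{lev}_\theta(P,Q)=\mu_0>\mu_1>\dots>\mu_D.\tag{2}$$
Fix a joint derivation of length $D$ attaining $\mu_D$.

**Lemma 7.1.** *Suppose that $P_0\to\dots\to P_D$ is not sinking. Then there are an index $k\le D$ and a term $P'=E[V_1,\dots,V_m]$ such that:*
1. *$E$ is a term over $x_1,\dots,x_m$ of height at most $c$;*
2. *each $V_j$ is reached from $Q_k$ in at most $D-k$ steps;*
3. *$P'\approx Q_D$ and $\operatorname{lev}_\theta(P',Q_D)=\mu_D$.*

*Proof.* Take the largest $k\le D-d$ such that $P_k\to\dots\to P_{k+d}$ is stacking, and write $P_k=A(U_1,\dots,U_m)$. For each $j$, choose an exit from $P_k$ to $U_j$ of length $\ell_j<d$. By transfer, it is answered by a derivation from $Q_k$ to some $V_j\approx U_j$. The pair $(U_j,V_j)$ ends a joint derivation of length $k+\ell_j<D$. By (2),
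$$\operatorname{lev}_\theta(U_j,V_j)>\mu_D.\tag{3}$$

*Case 1: $P_k\to\dots\to P_D$ is stacking.* Let $E$ be its top, so that $P_D=E[U]$, and put $P'=E[V]$. By the choice of $k$, this derivation is one transition followed by a sinking derivation. So $E$ has height at most $(1+h)+(1+hd)=c$. Congruence gives $P'\approx P_D$, and (3) gives $\operatorname{lev}_\theta(P',P_D)>\mu_D$.

*Case 2: its first exit ends in $P_{k'}=U_j$.* Then $k'>k+d$. By transfer, the derivation $P_{k'}\to\dots\to P_D$ is answered by a derivation from $V_j$ to some $P'\approx P_D$. The pair $(P_D,P')$ ends a joint derivation of length $k+\ell_j+D-k'<D$. So again $\operatorname{lev}_\theta(P',P_D)>\mu_D$. Here we take $E=x_1$, with $P'$ as its only argument.

In both cases, point 3 follows from transitivity of $\approx$ and Fact 2.1(1). □

We call $Q_k$ the *pivot* and $(P',Q_D)$ the *balanced pair*. The lemma also holds with the two sides exchanged.

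### 7.2 The strategy

A *record* of a term is a derivation leading to it from $S$ or from $T$. Each side of the current pair is of one of two kinds:

- a *plain* side comes with a record;
- a *grafted* side is given as $E[V_1,\dots,V_m]$, where $E$ has height at most $c$ and each $V_j$ comes with a record.

At most one side is grafted. Initially both are plain, with empty records. At each step we choose a joint derivation attaining $\mu_D$, and proceed as follows.

**(a) Advancing.** This applies if both sides are plain and both derivations are sinking. It also applies if one side is grafted and the derivation of that side is sinking. The next pair is $(P_D,Q_D)$, and both its sides are plain.

The record of a plain side is extended by its derivation. The derivation of a grafted side has depth at least $c$ by (1), so it passes through some $V_j$. The new record of that side is the record of $V_j$ followed by the rest of the derivation.

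**(b) Balancing.** Otherwise, choose a side whose derivation is not sinking, taking the grafted side if there is one. The other side is plain. Apply Lemma 7.1 to the chosen side, say the left one.

The next pair is the balanced pair, with its left side grafted and its right side plain. The record of the pivot $Q_k$ extends that of $Q$. The records of $Q_D$ and of the $V_j$ extend that of the pivot.

By (2), each step lowers $\operatorname{lev}_\theta$. After $i$ steps, all records have length at most $iD\le M$.

## 8 Analysis of the strategy

The depth, base and height of a pivot are those of its record.

**Lemma 8.1.** *The record of a pivot, or of a plain side, consists of the record of the preceding pivot followed by a link. If there is no preceding pivot, it is a link.*

*Proof.* Before the first balancing, both records are descents.

Just after a balancing, all records extend that of the pivot by at most $D$ transitions. Suppose the next step advances. It then adds $D$ transitions on the plain side, and a sinking derivation on the grafted side. Each further advancing step adds a sinking derivation of length $D$ on both sides.

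So the record of a plain side extends that of the last pivot by $\alpha\beta$, where $|\alpha|\le2D$ and $\beta$ is a descent. The next pivot is reached by at most $D$ more transitions. □

In particular, all the pivots lie on one derivation, and their depths never decrease.

**Lemma 8.2.** *At most $\Lambda_0$ pivots have any given depth. Every pivot has height at most $\Lambda_0g$. If its base is $Y$, then both sides of its balanced pair belong to $\mathcal T_K(Y)$.*

*Proof.* Let $W_1,\dots,W_z$ be the pivots of a given depth. They are consecutive, and their records have the same exits and the same base $Y=A(U_1,\dots,U_m)$.

By Lemma 8.1, the stacking part of the record of $W_j$ is a suffix of a link followed by $j-1$ links. By Lemmas 3.3 and 3.4, $W_j=G_j[U]$ for a non-variable term $G_j$ of height at most $jg$.

The base $Y$ occurs in $S$ or $T$ at depth at most $M$, and $L-M>D+1$. Cut $Y$ at depth $D+1$. This writes
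$$Y=A(\hat U_1,\dots,\hat U_m)\,\sigma_0,$$
with at most $r^{D+1}$ new variables, all at depth $D+1$. Then $W_j=G_j[\hat U]\sigma_0$. The term $G_j[\hat U]$ has height at most $jg+D$, and its variables lie at depth at least $D+1$. So every derivation of length at most $D$ from $W_j$ is the instance of a derivation from $G_j[\hat U]$.

By Lemma 7.1, the balanced pair of $W_j$ therefore has the form $(E_j\sigma_0,F_j\sigma_0)$, where $E_j,F_j$ are terms over the new variables of height at most
$$jg+(h+1)D+c.\tag{4}$$
Their sizes are at most $f_0(j)$. The levels of their instances by $\sigma_0\theta$ are finite and strictly decreasing, so Lemma 5.1 gives $z\le\Lambda_0$.

It follows that $jg\le\Lambda_0g$ and that (4) is at most $K$. Since $D+1\le K$, the last claim follows as well. □

**Corollary 8.3.** *The record of a plain side has height at most $H$. If its base is $Y$, then this side belongs to $\mathcal T_K(Y)$.*

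*Proof.* By Lemmas 8.1, 8.2, 3.3 and 3.4, the height is at most $\Lambda_0g+g=H\le K$. The side is the top of its record applied to the arguments of $Y$. □

## 9 Termination

**Theorem 9.1 (descent).** *Let $(S,T,\approx)$ be a rule of $\mathcal D$, and let $\theta$ be a ground substitution such that $\operatorname{lev}(S\theta,T\theta)$ is finite. Then some premise $P=Q$ of this rule satisfies*
$$\operatorname{lev}(P\theta,Q\theta)<\operatorname{lev}(S\theta,T\theta).$$

*Proof.* Run the strategy, and stop as soon as one of the following happens:

- (i) a balancing is made whose pivot has depth greater than $K$;
- (ii) both sides are plain, and both records have depth greater than $K$.

We check that this happens within $B$ steps. Consider a series of consecutive advancing steps. After the first of them, both sides are plain, with records of height at most $H$. After $q$ more, each record has been extended by a descent of depth at least $q$. By Lemma 3.3, its depth is then at least $q+1-H$. So $K+H+1$ consecutive advancing steps bring about (ii).

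By Lemma 8.2, at most $(K+1)\Lambda_0$ balancings occur before (i). The strategy therefore stops within $((K+1)\Lambda_0+1)(K+H+1)=B$ steps.

Let $(P,Q)$ be the last pair. The depths in (i) or (ii) lie in $[K+1,M]$. By Lemma 8.2 or Corollary 8.3, both $P$ and $Q$ belong to $\operatorname{Low}(S)\cup\operatorname{Low}(T)$. Since $P\approx Q$, the equation $P=Q$ is a premise. At least one step was made, so the level has decreased. □

This is the counterpart of axiom (A1) of [Sén00], with the level as cost function.

## 10 Completeness and its consequences

### 10.1 The finite basis

**Theorem 10.1.** *The system $\mathcal D$ is finite and computable from $G$. On finite ground terms, bisimilarity is the least relation closed under the instances of its rules.*

*Proof.* By Theorem 9.1, an instance whose premises are bisimilar pairs has a bisimilar conclusion. So only bisimilar pairs are derivable.

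Conversely, let $u,v$ be finite ground terms, and let $s\in\mathcal T_K(u)$ and $t\in\mathcal T_K(v)$ be bisimilar. We derive $s=t$ by induction on the larger of the heights of $u$ and $v$.

Write $s=S\theta$ and $t=T\theta$, where $S,T$ are patterns with disjoint variables. Let $\approx$ be the relation of Lemma 4.3(1). Then $(S,T,\approx)$ is a rule, and the instances of its premises are bisimilar pairs. By Lemma 4.4, their sides belong to sets $\mathcal T_K(u')$, where $u'$ is a proper subterm of $u$ or $v$. These pairs are derivable by induction, and so is $s=t$.

Since $u\in\mathcal T_K(u)$, every bisimilar pair is covered. □

### 10.2 Canonical names

An acyclic term graph is presented one node at a time. Each new node is given by a nonterminal and a list of earlier nodes as arguments. We use a unit-cost random-access machine with words of $O(\log n)$ bits. A *dictionary operation* inserts or looks up a key made of a bounded number of words.

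**Theorem 10.2.** *For a fixed grammar, each new node can be given a name, using constant time and a constant number of dictionary operations, so that two nodes have the same name iff their terms are bisimilar. Names are never changed. The algorithm is computable from the grammar.*

*Proof.* An *entry* of a node $u$ is a term of height at most $K$ whose variables stand for positions of depth at most $K$ in $u$. The entries of $u$ denote exactly the elements of $\mathcal T_K(u)$, and their number is bounded. When $u$ arrives, we name all its entries, in any order. The name of $u$ is that of the entry consisting of the variable for the root position.

For an entry $p$ of $u$, we compute in constant time the pattern $S$ of its term $S\theta$. For each $P\in\operatorname{Low}(S)$ we also compute an entry denoting $P\theta$, by following pointers as in Lemma 4.4. This entry belongs to an earlier node, so it already has a name, which we write $\nu_p(P)$.

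Let $R=(S,T,\approx)$ be a rule. A class of $\approx$ is *shared* if it meets both $\operatorname{Low}(S)$ and $\operatorname{Low}(T)$. Fix an order on the shared classes. The entry $p$ *fits $R$ on the left* if:

- its pattern is $S$, up to renaming;
- $\nu_p(P)=\nu_p(Q)$ for all $P\approx Q$ in $\operatorname{Low}(S)$.

In that case its *left key* consists of $R$ and the list of the values of $\nu_p$ on the shared classes. Fitting on the right, and right keys, are defined in the same way using $T$.

An entry $p$ is named as follows.

1. Look up all its left keys. If one is found, give $p$ the name stored there. Otherwise give it a new name.
2. Store the name of $p$ under each of its right keys that is not yet present.

This takes a bounded number of operations, because $\mathcal D$ is finite. We prove by induction that named entries have equal names iff they are bisimilar.

Suppose a left key of $p$, for a rule $R$, is found. It was stored as a right key of an earlier entry $q$. Consider the instance of $R$ whose conclusion is the pair of the terms of $p$ and $q$. The two fitting conditions and the equality of the keys say that both sides of every premise have the same name. By induction they are bisimilar. By Theorem 9.1, so are $p$ and $q$.

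Conversely, suppose $p$ is bisimilar to an earlier entry $q$. Let $R$ be the rule formed from their patterns and the relation of Lemma 4.3(1). By induction, $p$ fits $R$ on the left, $q$ fits $R$ on the right, and the two keys are equal. So step 1 finds a key. Hence a new name is created exactly when $p$ starts a new class. □

**Corollary 10.3.** *In every rooted equational graph of finite out-degree, bisimilarity of two vertices of total length $n$ is decidable in expected time $O(n)$, and in deterministic time $O(n\log n)$.*

*Proof.* Translate the vertices as in §2.3, erase the unreachable arguments, and apply Theorem 10.2. Implement the dictionary by universal hashing for the first bound, and by balanced trees for the second. □

A transition creates at most $\rho$ new nodes. So the quotient of the graph by bisimilarity can be explored from its root with a constant number of dictionary operations per edge. In the deterministic case this gives the following.

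**Corollary 10.4.** *For every deterministic context-free language $\mathcal L$, there is an algorithm which reads words letter by letter and names their prefixes, with a constant number of dictionary operations per letter. Two prefixes $u,v$ receive the same name iff $u^{-1}\mathcal L=v^{-1}\mathcal L$.*

*Proof.* Take a normalized deterministic automaton accepting $\mathcal L\#$ by empty stack, where $\#$ is a new letter. Send its missing moves to a state which reads every letter and leaves the stack unchanged.

The graph of this automaton is deterministic. Accepting vertices have no edge, and all other vertices have an edge for every letter. Thus two vertices are bisimilar iff they accept the same language. Apply Theorem 10.2 along the computation. □

### 10.3 Levels

The last result also covers infinite terms, that is, term graphs with cycles.

**Theorem 10.5.** *There is a constant $C$, computable from $G$, with the following property. If two ground terms with $n$ distinct subterms in all are not bisimilar, then their level is less than $Cn$.*

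*Proof.* Let $\mathcal T$ be the union of the sets $\mathcal T_K(u)$ over the $n$ subterms $u$. It has at most $\kappa n$ elements, for a computable constant $\kappa$. Let $N$ bound the cardinalities of all the sets $\mathcal U(S,T)$.

Let $s,t\in\mathcal T$ have finite level $e\ge N$, and write $s=S\theta$, $t=T\theta$ with patterns $S,T$. By Fact 2.1(3), some integer $k\in[e-N,e-1]$ is not the level of any pair in $\mathcal U(S,T)\theta$. The relation of Lemma 4.3(2) is then admissible. It relates $S$ and $T$, because $e\ge k+1$.

By Theorem 9.1, the instance of some premise of this rule has level less than $e$. Its level is at least $k+1>e-N$, and its two sides belong to $\mathcal T$ by Lemma 4.4.

Hence the least finite level on $\mathcal T$ is less than $N$, and consecutive finite levels differ by less than $N$. By Fact 2.1(3) there are fewer than $\kappa n$ of them. So we may take $C=\kappa N$. □

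The linear order is optimal. With the single production $A(x)\xrightarrow{a}x$ and a constant $\bot$, the terms $A^n\bot$ and $A^{n+1}\bot$ have level $n$. Moreover, $C$ has no primitive recursive bound in the size of $G$, since such a bound would give a primitive recursive algorithm for an Ackermann-hard problem [Jan14a].

**Corollary 10.6.** *For a fixed grammar, bisimilarity of ground terms given by graphs with cycles is decidable in polynomial time.*

*Proof.* Define entries as in Theorem 10.2, and start with the $O(n^2)$ pairs of entries. Repeatedly delete any pair which is not the conclusion of a rule instance whose premises are all still present. By Lemmas 4.3(1) and 4.4, no bisimilar pair is ever deleted. If a non-bisimilar pair remained at the end, one of least level would contradict Theorem 9.1. □

## Annex: reducing a grammar

Define the *useful* arguments as the least set with the following property. The argument $j$ of $A$ is useful whenever some production of $A$ has an occurrence of $x_j$ whose branch passes only through useful arguments. This set is computed by iteration.

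Let $\bar E$ be obtained from a term $E$ by deleting all other arguments, everywhere. By the defining property, the variables left in the right-hand side of a production of $A$ are useful arguments of $A$. So the erased productions form a grammar $\bar G$. By induction on the iteration, every remaining argument can be reached in $\bar G$. Thus $\bar G$ is reduced, and $d$ can be found by breadth-first search.

Erasing commutes with substitution. It therefore maps the transitions of $E$ onto those of $\bar E$, and preserves levels. On a term graph it takes constant time per node.

## References

[BCS96] O. Burkart, D. Caucal, B. Steffen. Bisimulation collapse and the process taxonomy. *CONCUR*, 1996.

[Cau90] D. Caucal. Graphes canoniques de graphes algébriques. *RAIRO Inform. Théor. Appl.* 24, 1990.

[CHS95] S. Christensen, H. Hüttel, C. Stirling. Bisimulation equivalence is decidable for all context-free processes. *Inform. and Comput.* 121, 1995.

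[DST80] P. Downey, R. Sethi, R. Tarjan. Variations on the common subexpression problem. *J. ACM* 27, 1980.

[HJM96] Y. Hirshfeld, M. Jerrum, F. Moller. A polynomial algorithm for deciding bisimilarity of normed context-free processes. *Theoret. Comput. Sci.* 158, 1996.

[Jan12] P. Jančar. Decidability of DPDA language equivalence via first-order grammars. *LICS*, 2012.

[Jan14a] P. Jančar. Equivalences of pushdown systems are hard. *FoSSaCS*, 2014.

[Jan14b] P. Jančar. Bisimulation equivalence of first-order grammars. *ICALP*, 2014. arXiv:1405.7923.

[Jan21] P. Jančar. Equivalence of pushdown automata via first-order grammars. *J. Comput. System Sci.* 115, 2021. arXiv:1812.03518.

[JS19] P. Jančar, S. Schmitz. Bisimulation equivalence of first-order grammars is Ackermann-complete. *LICS*, 2019. arXiv:1901.07170.

[Moo56] E. F. Moore. Gedanken-experiments on sequential machines. In *Automata Studies*, Princeton, 1956.

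[Sén00] G. Sénizergues. The bisimulation problem for equational graphs of finite out-degree. arXiv, 2000; *SIAM J. Comput.* 34, 2005.

[Sén01] G. Sénizergues. L(A)=L(B)? Decidability results from complete formal systems. *Theoret. Comput. Sci.* 251, 2001.

[Sti01] C. Stirling. Decidability of DPDA equivalence. *Theoret. Comput. Sci.* 255, 2001.
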